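\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\Large\bfseries A short proof of the existence of large solutions for subordinate Laplacians in bounded $C^{1,1}$ open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Chowdhury, Vondra\v cek and Wagner proved that the equation $\phi(-\Delta)u+f(u)=0$ has a large solution in a bounded $C^{1,1}$ open set under a nonlocal Keller-Osserman condition. We give a short proof of their theorem and remove one of its hypotheses. The main point is that a suitable convex function of a singular harmonic function is already a large subsolution. Neither moderate solutions nor a comparison principle are then needed.

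\smallskip\noindent 31C05, 35J61, 45K05
\end{abstract}

\section{Introduction}

A solution of $\Delta u=f(u)$ in a bounded domain is called large if it tends to infinity at the boundary. Keller \cite{Kel} and Osserman \cite{Oss} showed that the existence of such solutions is decided by the integrability at infinity of $F^{-1/2}$, where $F'=f$.

For the fractional Laplacian of order $\alpha\in(0,2)$, even harmonic functions can blow up at the boundary, and a solution is called large only if it blows up faster than they do. For $f(t)=t^p$ and $1+\alpha<p<\frac{2+\alpha}{2-\alpha}$, such solutions were obtained by Chen, Felmer and Quaas \cite{CFQ}, who used explicit sub- and supersolutions, and in a ball by Ben Chrouda and Ben Fredj \cite{BB}. Abatangelo \cite{Aba} treated power-like nonlinearities.

Chowdhury, Vondra\v cek and Wagner \cite{CVW} extended the theory to $L=-\phi(-\Delta)$, where $\phi$ is a complete Bernstein function with weak scaling at infinity. Their main result, \cite[Theorem 4.1]{CVW}, provides a solution of
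\begin{equation}\label{eq:problem}
\begin{cases}
\ Lu=f(u) & \text{in }\Omega,\\
\ u=0 & \text{in }\R^d\setminus\Omega,\\
\ V^*(\delta(x))\,u(x)\to\infty & \text{as }\Omega\ni x\to\partial\Omega .
\end{cases}
\end{equation}
Here $\Omega\subset\R^d$, $d\ge2$, is a bounded $C^{1,1}$ open set, $\delta$ is the distance to $\partial\Omega$, and $1/V^*(\delta)$ is the harmonic rate of blow-up. To our knowledge theirs is the only proof so far; a similar scheme is used for a spectral operator in \cite{BW}. The solution is obtained as an increasing limit of moderate solutions, which are kept below a supersolution. This requires the existence theory for semilinear problems with a prescribed boundary trace, boundary estimates of Green potentials, and Poisson kernel estimates, all from \cite{BVW}. It also requires a comparison principle, which is proved by relating distributional and probabilistic superharmonicity.

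We replace all of this by one explicit subsolution. If $h$ is harmonic in $\Omega$ and vanishes outside, and $\Gamma$ is convex with $\Gamma(0)=0$, then
\[
L\Gamma(h)\ge\kappa\,\big(h\Gamma'(h)-\Gamma(h)\big),
\]
where $\kappa(x)$ is the rate of jumps from $x$ out of $\Omega$. This gain has no counterpart for the Laplacian, and for a suitable superlinear $\Gamma$ it is large enough to pay for the absorption $f(\Gamma(h))$. Our supersolution has the same profile as those of \cite{Aba,CVW}, but we check it with the layer cake formula, in which the Keller-Osserman integral appears directly. An elementary argument then produces a solution between the two barriers. From potential theory we quote only the linear facts \eqref{eq:j}, \eqref{eq:V} and \eqref{eq:h}. They do not involve $f$, and all of them are also used in \cite{CVW}.

Several of the devices are borrowed. Working between two explicit barriers is the strategy of \cite{CFQ}. The convexity inequality is that of C\'ordoba and C\'ordoba \cite{CC}, with a boundary term of the kind found by Constantin and Ignatova \cite{CI} for the spectral fractional Laplacian. The form of $\Gamma$ resembles the pointwise bounds of Grigor'yan and Verbitsky \cite{GV}. In Section~\ref{sec:existence} we use an obstacle estimate of Lewy-Stampacchia type \cite{LS}, and we split the kernel at a maximum point in the manner of Constantin and Vicol \cite{CV}.

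Section~\ref{sec:prelim} contains the assumptions and the quoted facts. The barriers are built in Section~\ref{sec:barriers}, and the existence result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:existence}.

We write $a\lesssim b$ if $a\le Cb$ for a constant $C>0$ independent of the variables in question, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Preliminaries}\label{sec:prelim}

Let $\phi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\nu(s)\,ds$ be a complete Bernstein function, and assume that for some $a_1,a_2>0$ and $0<\gamma_1\le\gamma_2<1$,
\begin{equation}\label{eq:scaling}
a_1\lambda^{\gamma_1}\phi(t)\le\phi(\lambda t)\le a_2\lambda^{\gamma_2}\phi(t),\qquad \lambda,t\ge1 .
\end{equation}
The corresponding subordinate Brownian motion $X$ has the jump kernel
\[
j(r)=\int_0^\infty(4\pi s)^{-d/2}e^{-r^2/(4s)}\nu(s)\,ds,
\]
which is positive, continuous and decreases to zero. Its generator is
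\begin{equation}\label{eq:L}
\begin{split}
Lv(x)&=\mathrm{P.V.}\int_{\R^d}\big(v(y)-v(x)\big)j(|y-x|)\,dy\\
&=\frac12\int_{\R^d}\big(v(x+y)+v(x-y)-2v(x)\big)j(|y|)\,dy .
\end{split}
\end{equation}
Let $\CC$ be the class of nonnegative $v\in L^1(\R^d)$ that vanish outside $\Omega$ and are locally $C^{1,1}$ in $\Omega$. For $v\in\CC$ and $x\in\Omega$ the last integral converges absolutely. Put
\[
D=\operatorname{diam}\Omega,\qquad \Phi(t)=\phi(t^{-2})^{-1/2},\qquad H(t)=\Phi(t)/t .
\]
By \eqref{eq:scaling} and the concavity of $\phi$, the function $\Phi$ is an increasing bijection of $(0,\infty)$, and $H$ is decreasing with $H(0+)=\infty$. In particular $\Phi(2t)\asymp\Phi(t)$ and $H(2t)\asymp H(t)$.

We now state the three quoted facts. First, by \cite[Theorem 2.3]{KSV},
\begin{equation}\label{eq:j}
j(r)\asymp r^{-d}\Phi(r)^{-2},\qquad 0<r\le 2D .
\end{equation}
Second, let $V$ and $V^*$ be the renewal functions of the ladder height processes of the one-dimensional subordinate Brownian motions given by $\phi$ and by $\phi^*(\lambda)=\lambda/\phi(\lambda)$. They occur only in the statement of the theorem, and all we need is that
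\begin{equation}\label{eq:V}
V(t)\asymp\Phi(t),\qquad V^*(t)\asymp\phi^*(t^{-2})^{-1/2}=1/H(t),\qquad 0<t\le D,
\end{equation}
see \cite[Section 2]{KKLL}. These estimates are usually stated on $(0,1]$, and they extend to any bounded interval by continuity. Third, there is a function $h$ such that
\begin{equation}\label{eq:h}
h\in\CC,\qquad h\asymp H(\delta)\quad\text{and}\quad Lh\ge0\quad\text{in }\Omega .
\end{equation}
Indeed, the Martin integral of the surface measure of $\partial\Omega$, extended by zero, is harmonic for $X$ and comparable to $V(\delta)/\delta$ by \cite[(4.16)]{BVW}. Harmonic functions are $C^2$ and are annihilated by $L$, see \cite[Section 3]{Bio} or \cite[Lemmas 2.2 and 3.1]{GKL}. This Martin theory is developed for transient $X$, which is a restriction only if $d=2$. Remark~\ref{rem:recurrent} deduces \eqref{eq:h} in the recurrent case.

Three elementary estimates will also be used. The Gaussian density in the definition of $j$ has mass one and second moment $2d\cdot s$, so
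\begin{equation}\label{eq:moment}
\int_{\R^d}\Big(1\wedge\frac{|y|^2}{r^2}\Big)j(|y|)\,dy\lesssim\int_0^\infty\Big(1\wedge\frac{s}{r^2}\Big)\nu(s)\,ds\lesssim\Phi(r)^{-2},\qquad r>0 .
\end{equation}
The exterior ball condition gives $|B(x,2\delta(x))\setminus\Omega|\gtrsim\delta(x)^d$, so by \eqref{eq:j},
\begin{equation}\label{eq:kappa}
\kappa(x):=\int_{\R^d\setminus\Omega}j(|y-x|)\,dy\gtrsim\Phi(\delta(x))^{-2},\qquad x\in\Omega .
\end{equation}
Finally, $\partial\Omega$ is covered by finitely many Lipschitz graphs, and a point with $\delta(y)<t$ is at vertical distance $\lesssim t$ from one of them. By Fubini's theorem,
\begin{equation}\label{eq:strip}
|\{y\in\Omega\cap B(x,r):\delta(y)<t\}|\lesssim t\,r^{d-1},\qquad x\in\R^d,\ r,t>0 .
\end{equation}

The nonlinearity is an increasing $C^1$ function $f$ on $[0,\infty)$ with $f(0)=0$ and
\begin{equation}\label{eq:f}
(1+m)f(t)\le tf'(t)\le(1+M)f(t),\qquad t>0,
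\end{equation}
where $0<m\le M$. In integrated form,
\begin{equation}\label{eq:fscale}
\lambda^{1+m}f(t)\le f(\lambda t)\le\lambda^{1+M}f(t),\qquad \lambda\ge1,\ t\ge0 .
\end{equation}
Let $F(t)=\int_0^tf(s)\,ds$ and $\varphi(t)=\int_t^\infty F(s)^{-1/2}ds$. By \eqref{eq:fscale} we have $F(t)\asymp tf(t)$ and $\lambda^{2+m}F(t)\le F(\lambda t)\le\lambda^{2+M}F(t)$. It follows that $\varphi(t)\asymp tF(t)^{-1/2}$ and $\varphi(\lambda t)\le\lambda^{-m/2}\varphi(t)$. Thus $\varphi$ is a decreasing bijection of $(0,\infty)$, and with $\psi=\varphi^{-1}$,
\begin{equation}\label{eq:psi}
f(t)\asymp t\,\varphi(t)^{-2},\qquad \psi(t)\le\psi(t/\lambda)\le\lambda^{2/m}\psi(t),\qquad t>0,\ \lambda\ge1 .
\end{equation}
Define $U=\psi(\Phi(\delta))$ in $\Omega$ and $U=0$ elsewhere. By \eqref{eq:psi}, $U(y)\asymp U(x)$ whenever $\delta(y)\asymp\delta(x)$, and
\begin{equation}\label{eq:U}
U\asymp\psi(V(\delta)),\qquad f(U)\asymp U\,\Phi(\delta)^{-2}\qquad\text{in }\Omega .
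\end{equation}

We call $v\in\CC$ a \emph{supersolution} if $Lv\le f(v)$ at every point of $\Omega$, and a \emph{subsolution} if $Lv\ge f(v)$ at every point of $\Omega$. Constants in these inequalities do not matter. By \eqref{eq:fscale}, if $Lv\lesssim f(v)$ then $av$ is a supersolution for all large $a$, and if $Lv\gtrsim f(v)$ then $av$ is a subsolution for all small $a>0$. As in \cite{CVW}, the equation in \eqref{eq:problem} is understood in the sense of distributions: $u\in L^1(\R^d)$ and $\int_\Omega u\,L\xi=\int_\Omega f(u)\xi$ for all $\xi\in C_c^\infty(\Omega)$.

\section{Barriers under the Keller-Osserman condition}\label{sec:barriers}

The Keller-Osserman condition of \cite{CVW} is
\begin{equation}\label{eq:KO}
\int_r^\infty K(t)\,dt\lesssim rK(r),\quad r\ge R,\qquad\text{where}\quad K(t)=\frac1{\sqrt{\phi^{-1}(\varphi(t)^{-2})}} .
\end{equation}
By continuity the choice of $R>0$ is immaterial, and we take $R=\psi(\Phi(D))\le\inf_\Omega U$. Observe that $K=\Phi^{-1}\circ\varphi$ is the inverse function of $\psi\circ\Phi$.

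\begin{prop}\label{prop:super}
If \eqref{eq:KO} holds, then $U\in L^1(\R^d)$ and there is a supersolution $\ou\asymp U$.
\end{prop}

\begin{proof}
For $x,y\in\Omega$ we have $K(U(x))=\delta(x)$, and $U(y)>t$ if and only if $\delta(y)<K(t)$. The layer cake formula, \eqref{eq:strip} and \eqref{eq:KO} therefore give
\begin{equation}\label{eq:layer}
\int_{B(x,r)}\big(U(y)-U(x)\big)^+dy\lesssim r^{d-1}\int_{U(x)}^\infty K(t)\,dt\lesssim r^{d-1}\delta(x)U(x),\qquad r>0 .
\end{equation}
In particular $U$ is integrable.

We smooth $U$ at the scale $\delta$ in the usual way. Take $\eta\in C_c^\infty(B(0,\frac12))$ with $\eta\ge0$ and $\eta=1$ on $B(0,\frac14)$, and let
\[
W(x)=\int_\Omega U(y)\,\eta\Big(\frac{x-y}{\delta(y)}\Big)\frac{dy}{\delta(y)^d}.
\]
Then $W=0$ outside $\Omega$. For $x\in\Omega$, the integrand vanishes unless $|x-y|<\delta(x)$ and $\frac23\delta(x)<\delta(y)<2\delta(x)$, and the factor $\eta$ equals one when $|x-y|<\delta(x)/5$. Hence $W\in\CC\cap C^\infty(\Omega)$, $W\asymp U$ and $|\nabla^2W|\lesssim U/\delta^2$.

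Fix $x\in\Omega$ and put $r_k=2^{k-1}\delta(x)$. To bound $LW(x)$, use Taylor's formula in $B(x,r_0)$. On the shells $r_k\le|y-x|<r_{k+1}$, $k\ge0$, use $W(y)-W(x)\lesssim U(x)+(U(y)-U(x))^+$. This yields
\[
LW(x)\lesssim U(x)\int_{\R^d}\Big(1\wedge\frac{|y|^2}{r_0^2}\Big)j(|y|)\,dy+\sum_{k\ge0,\ r_k\le D}j(r_k)\int_{B(x,r_{k+1})}\big(U(y)-U(x)\big)^+dy .
\]
By \eqref{eq:j}, $j(r_k)\lesssim r_k^{-d}\Phi(r_0)^{-2}$. So \eqref{eq:moment}, \eqref{eq:layer} and \eqref{eq:U} give
\[
LW(x)\lesssim\frac{U(x)}{\Phi(r_0)^2}\Big(1+\sum_{k\ge0}2^{-k}\Big)\asymp f(U(x))\asymp f(W(x)),
\]
and we take for $\ou$ a large multiple of $W$.
\end{proof}

The subsolution rests on the following inequality.

\begin{lemma}\label{lem:convex}
Let $\Gamma:[0,\infty)\to[0,\infty)$ be smooth and convex with $\Gamma(0)=0$. If $v\in\CC$ and $\Gamma(v)\in L^1(\R^d)$, then $\Gamma(v)\in\CC$ and
\[
L\Gamma(v)\ge\Gamma'(v)Lv+\kappa\,\big(v\Gamma'(v)-\Gamma(v)\big)\qquad\text{in }\Omega .
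\]
\end{lemma}

\begin{proof}
The first claim is clear. Fix $x\in\Omega$ and put $s=v(x)$. The expression $\Gamma(v(y))-\Gamma(s)-\Gamma'(s)(v(y)-s)$ is nonnegative for all $y$, and it equals $s\Gamma'(s)-\Gamma(s)$ for $y\notin\Omega$. Integrate it against $j(|y-x|)\,dy$.
\end{proof}

For example, let $\phi(\lambda)=\lambda^{\alpha/2}$ and $f(t)=t^p$ with $1+\alpha<p<\frac{2+\alpha}{2-\alpha}$. Then $\beta=\frac{2\alpha}{(p-1)(2-\alpha)}>1$ and $h^\beta\asymp\delta^{-\alpha/(p-1)}\asymp U$. The lemma gives $Lh^\beta\ge(\beta-1)\kappa h^\beta\gtrsim f(h^\beta)$, so a small multiple of $h^\beta$ is a large subsolution. In general we build $\Gamma$ from the integral in the following hypothesis of \cite[Theorem 4.1]{CVW}:
\begin{equation}\label{eq:int}
\int_0^1V(t)f\Big(\frac{V(t)}t\Big)dt<\infty .
\end{equation}

\begin{prop}\label{prop:sub}
If \eqref{eq:KO} and \eqref{eq:int} hold, then there is $w\in\CC$ such that $w\lesssim U$ and $Lw\gtrsim f(w)$ in $\Omega$, and $V^*(\delta(x))w(x)\to\infty$ as $\Omega\ni x\to\partial\Omega$.
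\end{prop}

\begin{proof}
By \eqref{eq:int}, \eqref{eq:V} and \eqref{eq:fscale}, there is $c>0$ for which $\mu(dt)=c\,\Phi(t)f(H(t))\,dt$ is a probability measure on $(0,D)$. For $s\ge0$ put
\[
I(s)=\int_0^D\frac{H(t)}{s+H(t)}\,\mu(dt),\qquad J(s)=-s^2I'(s)=\int_0^D\Big(\frac{s}{s+H(t)}\Big)^2H(t)\,\mu(dt).
\]
The function $I$ is smooth and positive, and it decreases from $1$ to $0$. The function $J$ is increasing and $J(s)\le sI(s)$. Define
\[
\Gamma(s)=sI(s)^{-1/M},\qquad \Theta(s)=s\Gamma'(s)-\Gamma(s)=\frac1M\,I(s)^{-1-1/M}J(s).
\]
Then $\Gamma$ and $\Theta$ are increasing and $\Theta\le\Gamma/M$. Since $s\Gamma''(s)=\Theta'(s)\ge0$, the function $\Gamma$ is convex.

Let $w=\Gamma(h)$, with $h$ from \eqref{eq:h}. At the boundary $h\to\infty$, and therefore
\[
V^*(\delta)\,w\asymp w/h=I(h)^{-1/M}\to\infty .
\]
If $x\in\Omega$ and $\delta(x)/2<t<\delta(x)$, then $H(t)\asymp h(x)$. Keeping only these $t$ in the integral for $J$, we find $J(h)\gtrsim\delta H(\delta)\Phi(\delta)f(h)=\Phi(\delta)^2f(h)$. By \eqref{eq:fscale} it follows that
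\begin{equation}\label{eq:key}
f(w)\le I(h)^{-1-1/M}f(h)\lesssim\Phi(\delta)^{-2}\,\Theta(h)\qquad\text{in }\Omega .
\end{equation}
Both remaining claims follow from \eqref{eq:key}. As $\Theta(h)\le w/M$, it gives $f(w)/w\lesssim\Phi(\delta)^{-2}$. By \eqref{eq:psi} this means $\varphi(w)\gtrsim\Phi(\delta)$, and so $w\lesssim U$. In particular $w$ is integrable by Proposition~\ref{prop:super}. Now Lemma~\ref{lem:convex}, the inequality $Lh\ge0$, \eqref{eq:kappa} and \eqref{eq:key} give
\[
Lw\ge\kappa\,\Theta(h)\gtrsim f(w).\qedhere
\]
\end{proof}

\section{Construction of a large solution}\label{sec:existence}

It remains to find a solution between two ordered barriers. The barriers carry all the information about the boundary, so this step is an interior one.

\begin{prop}\label{prop:between}
Let $\uu$ be a subsolution and $\ou$ a supersolution with $\uu\le\ou$. Then $Lu=f(u)$ has a distributional solution $u\in C(\Omega)$ with $\uu\le u\le\ou$ on $\R^d$.
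\end{prop}

\begin{proof}
Replace the kernel in \eqref{eq:L} by $j_n(y)=j(|y|)\wedge n$, which is even, integrable and uniformly continuous. The resulting operator is
\[
L_nv=j_n*v-\lambda_nv,\qquad \lambda_n=\int_{\R^d}j_n ,
\]
and $\lambda_n\to\infty$ by \eqref{eq:j}. The two kernels differ only on a ball shrinking to the origin. So the second formula in \eqref{eq:L} shows that $L_nv\to Lv$ locally uniformly in $\Omega$ if $v\in\CC$, and uniformly on $\R^d$ if $v\in C_c^\infty(\Omega)$.

\emph{Step 1: approximate solutions.} Let $g_n$ be the inverse of $t\mapsto\lambda_nt+f(t)$ on $[0,\infty)$. The map
\[
Tv=\max\big\{\uu,\ \min\{g_n(j_n*v),\ou\}\big\}
\]
preserves order and sends the set of measurable functions between $\uu$ and $\ou$ into itself. Its iterates, started at $\uu$, increase to a function $u_n$, and $Tu_n=u_n$ by monotone convergence. Since $j_n*u_n$ is continuous, $u_n\in C(\Omega)$.

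Suppose that $L_nu_n>f(u_n)$ at a point of $\Omega$. At that point $g_n(j_n*u_n)>u_n$, which forces $u_n=\ou$. Hence $L_nu_n\le L_n\ou$ and $f(u_n)=f(\ou)\ge L\ou$ there. In the same way, at a point where $L_nu_n<f(u_n)$ we have $u_n=\uu$, and hence $L_nu_n\ge L_n\uu$ and $f(u_n)\le L\uu$. Consequently
\begin{equation}\label{eq:error}
|L_nu_n-f(u_n)|\le|L_n\ou-L\ou|+|L_n\uu-L\uu|\longrightarrow0\quad\text{locally uniformly in }\Omega .
\end{equation}

\emph{Step 2: equicontinuity.} Fix $x\in\Omega$, let $r=\delta(x)/4$ and $|z|\le r$, and let $v$ be either of the functions $\pm(u_n(\cdot+z)-u_n)$. By \eqref{eq:error} and $0\le u_n\le\ou$, there is $A>0$, independent of $n$ and $z$, such that $|v|\le A$ and $|L_nv|\le A$ on $\overline{B(x,2r)}$ for all large $n$. Let $x_1$ maximise $v(y)-2A|y-x|^2/r^2$ over this ball. Then $v(x_1)\ge v(x)$, $|x_1-x|\le r$, and
\[
v(x_1+y)+v(x_1-y)-2v(x_1)\le4A|y|^2/r^2,\qquad|y|\le r .
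\]
If $n\ge k\ge j(r)$, then $j_n-j_k$ is nonnegative and vanishes outside $B(0,r)$. Therefore
\[
L_nv(x_1)-L_kv(x_1)\le\frac{2A}{r^2}\int_{B(0,r)}|y|^2j(|y|)\,dy=:A' .
\]
Thus $\lambda_kv(x)\le\lambda_kv(x_1)=j_k*v(x_1)-L_kv(x_1)\le j_k*v(x_1)+A+A'$, and so
\[
|u_n(x+z)-u_n(x)|\le\frac{\|j_k(\cdot+z)-j_k\|_\infty\|\ou\|_{L^1}+A+A'}{\lambda_k}.
\]
Choosing first $k$ large and then $|z|$ small, we make the right-hand side as small as we wish. The finitely many $u_n$ not covered by this bound are continuous, so $(u_n)$ is equicontinuous at $x$.

\emph{Step 3: the limit.} By the Arzel\`a-Ascoli theorem, a subsequence of $(u_n)$ converges locally uniformly in $\Omega$ to some $u\in C(\Omega)$. We set $u=0$ outside $\Omega$, so that $\uu\le u\le\ou$. For $\xi\in C_c^\infty(\Omega)$, Fubini's theorem gives $\int u_nL_n\xi=\int\xi\,L_nu_n$. Along the subsequence, the left-hand side tends to $\int uL\xi$ by dominated convergence, and the right-hand side tends to $\int\xi f(u)$ by \eqref{eq:error}.
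\end{proof}

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded $C^{1,1}$ open set, and let $\phi$ be a complete Bernstein function as in \eqref{eq:scaling}. Suppose that $f$ is increasing and $C^1$, that $f(0)=0$, and that \eqref{eq:f}, \eqref{eq:KO} and \eqref{eq:int} hold. Then there is a supersolution comparable to $\psi(V(\delta))$. For every supersolution $\ou\gtrsim\psi(V(\delta))$, problem \eqref{eq:problem} has a nonnegative solution $u\in L^1(\R^d)\cap C(\Omega)$ with $u\le\ou$.
\end{thm}

\begin{proof}
The first claim is Proposition~\ref{prop:super} together with \eqref{eq:U}. Given $\ou$, take $w$ from Proposition~\ref{prop:sub}. For small $a>0$ the function $aw$ is a subsolution and $aw\le\ou$. Proposition~\ref{prop:between} yields a solution $u\in C(\Omega)$ of $Lu=f(u)$ with $aw\le u\le\ou$. By these bounds $u$ is nonnegative and integrable, vanishes outside $\Omega$, and satisfies $V^*(\delta)u\to\infty$ at $\partial\Omega$.
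\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 4.1]{CVW}. The dominating function there is a $C^{1,1}$ supersolution equal to a positive multiple of $\psi(V(\delta))$ plus a bounded nonnegative function, so it is an admissible choice of $\ou$. (For it to be $C^{1,1}$ in all of $\Omega$, one has to smooth $\delta$ away from the boundary, which makes no difference here.) The additional hypothesis of that theorem, that $V^{-1}\big(\sqrt{s/f(s)}\big)\sqrt{sf(s)}\to\infty$ as $s\to\infty$, has not been used.
\end{remark}

\begin{remark}\label{rem:recurrent}
The statement in \cite{CVW} does not exclude recurrent processes, so we verify \eqref{eq:h} for them as well. Let $d=2$ and $\phi_0(\lambda)=\sqrt{\lambda/(1+\lambda)}$. The complete Bernstein function $\phi+\phi_0$ is comparable to $\phi$ at infinity, and its process is transient because $\int_0^1d\lambda/\phi_0(\lambda)<\infty$. The jump kernel $j_0$ of $\phi_0$ is a probability density. So the transient case provides $h_0\in\CC$ with $h_0\asymp H(\delta)$ and $Lh_0+j_0*h_0-h_0=0$ in $\Omega$.

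The Fourier transform of $j_0$ is $1-\phi_0(|\zeta|^2)$, which lies between $0$ and $(1+|\zeta|^2)^{-1}$. By the Hausdorff-Young inequality, $j_0\in L^p(\R^2)$ for all $2\le p<\infty$. Also $h_0\lesssim\delta^{\gamma_1-1}$ lies in $L^q$ for some $q\in(1,2]$. Hence $j_0*h_0\le C$ for a constant $C$, and $Lh_0\ge h_0-C$.

Take a smooth convex $\Gamma\not\equiv0$ that vanishes on $[0,C]$ and has a bounded derivative. Where $h_0\ge C$ we have $Lh_0\ge0$, and so $L\Gamma(h_0)\ge0$ by Lemma~\ref{lem:convex}. At the other points of $\Omega$ the function $\Gamma(h_0)$ vanishes, and so $L\Gamma(h_0)\ge j(D)\|\Gamma(h_0)\|_{L^1}>0$. Thus $h=h_0+a\Gamma(h_0)$ satisfies \eqref{eq:h} for large $a$.
\end{remark}

\end{document}
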